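\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\calo}{\mathcal O}
\newcommand{\calu}{\mathcal U}
\newcommand{\calv}{\mathcal V}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
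\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}

\title{Proper proximality of groups acting on $\cat$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez, Huang and Lécureux showed that a group acting properly and nonelementarily on a proper $\cat$ space is properly proximal if it contains a rank one isometry. We remove the rank one assumption and determine exactly when the conclusion holds.

First, an infinite group acting properly on a proper $\cat$ space with no fixed point at infinity is properly proximal if and only if it still acts properly once the Euclidean factor of a minimal invariant subspace is discarded. An infinite subgroup of a $\cat$ group is properly proximal if and only if it commensurates no infinite abelian subgroup. No form of Rank Rigidity is used.

Second, for arbitrary proper actions on $\cat$ spaces of bounded geometry, we reduce the question to a commensurated amenable subgroup. We deduce an explicit characterization of proper proximality for discrete subgroups of products of real and $p$-adic linear groups, and in particular for finitely generated subgroups of $\GL_d(\overline\QQ)$.
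\end{abstract}

\section*{Introduction}

Proper proximality is a property of countable groups which Boutonnet, Ioana and Peterson \cite{BIP} isolated in order to prove uniqueness theorems for Cartan subalgebras. It holds for nonelementary convergence groups and for lattices in noncompact semisimple Lie groups, and it fails for inner amenable groups. Ishan, Peterson and Ruth \cite{IPR} showed that it is an invariant of measure equivalence and of the group von Neumann algebra.

We will use the following form of the definition. Let $\bS(G)$ be the algebra of all bounded functions $f$ on a countably infinite group $G$ such that, for every $t\in G$, the difference $f(gt)-f(g)$ tends to $0$ as $g\to\infty$. Then $G$ is \emph{properly proximal} if no state on $\bS(G)$ is invariant under left translations.

Horbez, Huang and Lécureux \cite{HHL} established proper proximality for groups acting properly and nonelementarily on a proper $\cat$ space with a rank one element, for suitable actions on products of such spaces, and for minimal nonelementary proper actions on locally finite thick affine buildings. This settles the main cases in which the Rank Rigidity Conjecture is known, and they asked what happens for general $\cat$ spaces. Osin, Toyosawa and Yang \cite{OTY} recently extended the rank one theorem to all acylindrically hyperbolic groups. Their theorem says nothing about spaces of higher rank. The present paper gives necessary and sufficient conditions, with no assumption on the rank.

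\paragraph*{Proper proximality among $\cat$ groups and their subgroups.}
All actions on metric spaces are by isometries. A \emph{minimal subspace} for an action on a $\cat$ space $X$ is a minimal nonempty closed convex invariant subset. If $X$ is proper, one exists whenever the action is cocompact or fixes no point of the visual boundary $\partial_\infty X$. It splits canonically as $\RR^n\times Y$, where $Y$ has no Euclidean factor. Our main result is the following.

\begin{theointro}\label{intro:main}
Let $G$ be a countably infinite group acting properly on a proper $\cat$ space $X$, with no fixed point in $\partial_\infty X$. Let $\RR^n\times Y$ be the canonical splitting of a minimal subspace.

Then $G$ is properly proximal if and only if its action on $Y$ is proper. In particular, $G$ is properly proximal if $n=0$.
\end{theointro}

This applies to every nonelementary proper action in the sense of \cite{HHL}. In the situations of \cite[Theorems~1, 2 and~4]{HHL} the boundary carries no invariant probability measure, so $n=0$. Nonelementarity alone is not enough: Example~\ref{ex:lm} is a nonelementary $\cat$ group which is neither properly proximal nor inner amenable.

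By a \emph{$\cat$ group} we mean a group acting properly and cocompactly on a proper $\cat$ space. A subgroup $A\subseteq G$ is \emph{commensurated} if $A\cap gAg^{-1}$ has finite index in $A$ for all $g\in G$. For subgroups of $\cat$ groups, the answer is algebraic and requires no assumption on the action.

\begin{theointro}\label{intro:subgroups}
An infinite subgroup $G$ of a $\cat$ group is properly proximal if and only if it has no infinite commensurated abelian subgroup.

If $G$ itself acts properly and cocompactly on a proper $\cat$ space, this holds if and only if a minimal subspace has no Euclidean factor.
\end{theointro}

In the cocompact case, the equivalence of the algebraic and the geometric condition is due to Caprace and Monod \cite{CM2}. We will not use it.

\paragraph*{Actions with a fixed point at infinity.}
A metric space has \emph{bounded geometry} if for all $0<r<R$ there is a bound $N(r,R)$ on the cardinality of a subset whose distinct points are at mutual distances in $(r,R)$. Proper spaces with a cocompact isometry group have this property. The \emph{Higson corona} $\nu A$ of a countable group $A$ is the spectrum of $\bS(A)/c_0(A)$. It is empty when $A$ is finite. If $G$ commensurates $A$, then $G$ acts on $\nu A$ by conjugation.

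\begin{theointro}\label{intro:bounded}
Let $G$ be a countably infinite group acting properly on a proper $\cat$ space of bounded geometry. Then $G$ has a commensurated amenable subgroup $A$ such that $G$ is properly proximal if and only if it preserves no probability measure on $\nu A$.

In particular, $G$ is properly proximal if its commensurated amenable subgroups are all finite.
\end{theointro}

Bounded geometry cannot be omitted, see Example~\ref{ex:sum}. For products of symmetric spaces and $p$-adic Bruhat--Tits buildings, we make the criterion explicit. Let $\calv$ be a finite set of places of $\QQ$, and let $G$ be a discrete subgroup of $\prod_{v\in\calv}\GL_d(\QQ_v)$, where $\QQ_\infty=\RR$. Passing to a subgroup of finite index does not affect proper proximality \cite[Proposition~1.6]{BIP}, so we may assume that the Zariski closure $\bL_v$ of each projection of $G$ is connected. Let $\bR_v$ be its solvable radical. The simple factors of a Levi subalgebra of $\mathrm{Lie}(\bL_v)$ correspond to the $\QQ_v$-simple adjoint quotients of $\bL_v$. Let $\fm_v$ be the ideal of $\mathrm{Lie}(\bL_v)$ generated by the factors for which the image of $G$ in the corresponding quotient is unbounded. Choose norms, and put
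\[\ell(g)=\max_{v\in\calv}\big\|\Ad(g_v^{-1})|_{\fm_v}\big\|.\]

\begin{theointro}\label{intro:linear}
Let $G$ be an infinite discrete subgroup of $\prod_{v\in\calv}\GL_d(\QQ_v)$ whose projections have connected Zariski closures, and let $A=G\cap\prod_v\bR_v(\QQ_v)$.

Then $G$ is properly proximal if and only if $\{a\in A\mid \ell(a)\le C\}$ is finite for every $C$.
\end{theointro}

By restriction of scalars, this covers all finitely generated subgroups of $\GL_d(\overline\QQ)$. The semisimple case goes back to \cite[Proposition~4.14]{BIP}. Boutonnet, Ioana and Peterson suspected that a finitely generated linear group is properly proximal unless it is inner amenable. Wang \cite{Wan} and Ma \cite{Ma} have given counterexamples, and Theorem~\ref{intro:linear} supplies the correct condition over number fields. It is a counterpart of Tucker-Drob's description of inner amenable linear groups \cite{TD}.

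\paragraph*{About the proofs.}
The arguments of \cite{HHL} rely on contraction of measures on $\partial_\infty X$, and this is where the rank enters. We follow the orbit of an interior point $x$ instead. The points $gx$ and $gtx$ stay at bounded distance, so they have the same limit at infinity. Hence an invariant measure on $\nu G$ either yields one on $\partial_\infty X$, or is carried by elements that move $x$ by a bounded amount. Together with a theorem of Adams and Ballmann \cite{AB}, this simple remark gives the sufficiency in Theorem~\ref{intro:main}. Duchesne, Tucker-Drob and Wesolek \cite{DTW} locate conjugation-invariant means in a similar spirit.

For the necessity, we build an invariant state from polynomial growth and the uniqueness of Haar measure. Related obstructions were obtained for lattices in \cite{IPR,Wan} by means of measure equivalence. Our argument needs no finite covolume.

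To prove Theorem~\ref{intro:bounded}, we repeatedly push the action towards a fixed point at infinity, as in the work of Caprace and Monod \cite{Cap,CM1}. We then combine the Margulis lemma of Breuillard, Green and Tao \cite{BGT} with the commutator argument of Zassenhaus and Auslander (see \cite[Chapter~VIII]{Rag}). Theorem~\ref{intro:linear} is proved by induction along a composition series of $\bigoplus_v\fm_v$, using Furstenberg's lemma at each step.

\paragraph*{Applications to von Neumann algebras.}
The results of \cite{BIP} on weakly compact Cartan subalgebras now apply to all groups meeting the criteria above. We also obtain that, among $\cat$ groups, the presence of a Euclidean factor can be read from the group von Neumann algebra and from the measure equivalence class.

\paragraph*{Perspectives.}
We give no criterion for actions that fix a point at infinity of a space without bounded geometry. Under bounded geometry, we do not know how to make the condition in Theorem~\ref{intro:bounded} explicit in general. A natural next case is that of buildings in positive characteristic, where $A$ can be infinite and locally finite.

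\paragraph*{Organization of the paper.}
Section~\ref{sec:corona} contains general criteria for and against proper proximality. Theorems~\ref{intro:main}, \ref{intro:subgroups} and~\ref{intro:bounded} are proved in Section~\ref{sec:cat}, and Theorem~\ref{intro:linear} in Section~\ref{sec:linear}. Section~\ref{sec:vn} records the consequences for von Neumann algebras.

\section{Proper proximality and the Higson corona}\label{sec:corona}

Throughout the paper, $G$ is a countably infinite group, measures are Radon, and $\calu$ is a nonprincipal ultrafilter on $\mathbb N$.

\subsection{The corona of a countable group}

The spectrum of $\bS(G)$ is a compactification $\overline G=G\sqcup\nu G$, on which $G$ acts by left translations. An invariant state on $\bS(G)$ vanishes on $c_0(G)$, so it is the same thing as an invariant probability measure on $\nu G$. The absence of such a measure is equivalent to the original definition of proper proximality by \cite[Theorem~4.3]{BIP}; see also \cite[Lemma~2.1]{OTY}.

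For $P\subseteq G$, let $\partial P=\overline P\cap\nu G$. This set is empty if and only if $P$ is finite. For $s\in G$ and a nonempty finite set $F\subseteq G$, we have
\[\partial(sP)=s\,\partial P\qquad\text{and}\qquad\partial(PF)=\partial P.\]
If $A$ is a subgroup, the restriction map $\bS(G)\to\bS(A)$ is onto \cite[Theorem~1.4]{DKU}, and we identify $\partial A$ with $\nu A$. Commensurable subgroups have the same boundary in $\nu G$. So if $A$ is commensurated, then $s\,\partial A=\partial(sAs^{-1})=\partial A$, and the action of $s$ on $\nu A$ is the one induced by $a\mapsto sas^{-1}$.

\begin{lemma}\label{lemma:extension}
Let $\calo\subseteq\nu G$ be open, let $K$ be a compact metric space, and let $\theta:G\to K$ be a map. Assume that for every $t\in G$ and every $P\subseteq G$ with $\partial P\subseteq\calo$, we have $d(\theta(gt),\theta(g))\to0$ as $g\to\infty$ in $P$.

Then $\theta$ extends continuously to $G\cup\calo$.
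\end{lemma}

\begin{proof}
Let $\omega\in\calo$. Choose $u\in C(\overline G)$ equal to $1$ near $\omega$, with compact support in the open set $G\cup\calo$. The assumption applies to $P=\{g\in G\mid u(g)\ne0\}$, and shows that $u\cdot(f\circ\theta)\in\bS(G)$ for every $f\in C(K)$. Thus $f\circ\theta$ has a limit at $\omega$ for every $f$, and so does $\theta$.
\end{proof}

\subsection{Locating invariant measures}

\begin{prop}\label{prop:locate}
Let $G$ act, not necessarily properly, on a proper $\cat$ space $Y$. Assume that $\partial_\infty Y$ carries no invariant probability measure. Let $y\in Y$ and $\Lambda=\{g\in G\mid d(y,gy)\le1\}$.

Then every invariant probability measure on $\nu G$ is supported on $\partial\Lambda$. In particular, if the action is proper, then $G$ is properly proximal.
\end{prop}

\begin{proof}
For $R\ge1$, let $\Lambda_R=\{g\mid d(y,gy)\le R\}$. As $Y$ is proper, there is a finite set $F\subseteq\Lambda_R$ such that every point $g^{-1}y$ with $g\in\Lambda_R$ is within distance $1$ of some $t^{-1}y$ with $t\in F$. Then $\Lambda_R\subseteq\Lambda F$, so $\partial\Lambda_R=\partial\Lambda$. Every left translate of $\Lambda$ lies in some $\Lambda_R$. Hence $\calo=\nu G\setminus\partial\Lambda$ is invariant.

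If $\partial P\subseteq\calo$, then $P\cap\Lambda_R$ is finite for all $R$, so $d(y,gy)\to\infty$ along $P$. For fixed $t$, the distance from $gy$ to $gty$ does not depend on $g$. By the $\cat$ inequality, the segments $[y,gy]$ and $[y,gty]$ become arbitrarily close on every ball around $y$. So Lemma~\ref{lemma:extension} applies to the map $g\mapsto gy$, with values in $Y\cup\partial_\infty Y$. It yields a continuous equivariant map $\calo\to\partial_\infty Y$. An invariant measure charging $\calo$ would therefore give a nonzero finite invariant measure on $\partial_\infty Y$.
\end{proof}

\subsection{Two obstructions to proper proximality}

\begin{prop}\label{prop:obstruction}
Let $G$ act on $\RR^n$ and on a proper metric space $Y$. Assume that the diagonal action on $\RR^n\times Y$ is proper, but that the action on $Y$ is not.

Then $G$ is not properly proximal.
\end{prop}

\begin{proof}
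Let $H$ be the closure of the image of $\pi:G\to\Isom(Y)$. It is locally compact, and it has a compact symmetric identity neighborhood $W$ such that $\pi^{-1}(W)$ is infinite. Write $|g|=\|g\cdot0\|$ for the displacement of $0\in\RR^n$, and let
\[N(r)=\#\{g\in G\mid \pi(g)\in W,\ |g|\le r\}.\]
This is finite and tends to infinity with $r$. If $g,g'\in\pi^{-1}(W)$ satisfy $\|g\cdot0-g'\cdot0\|\le1$, then $g^{-1}g'$ lies in the finite set $\{h\mid\pi(h)\in W^2,\ |h|\le1\}$. Hence $N(r)=O(r^n)$. We can therefore choose $r_j\ge2j$ with
\[N(r_j+j)\le(1+1/j)\,N(r_j-j).\]
By density, every compact set $C\subseteq H$ lies in $W\pi(F)$ for some finite $F\subseteq G$. It follows that $\pi^{-1}(C)$ contains $O(N(r_j))$ elements with $|g|\le r_j$. For each fixed $b$, it contains only $o(N(r_j))$ elements with $r_j-b\le|g|\le r_j+b$.

For $\psi\in C_c(H)$ and $f\in\ell^\infty(G)$, define
\[m(\psi,f)=\lim_{j\to\calu}\frac1{N(r_j)}\sum_{|g|\le r_j}\psi(\pi(g))f(g).\]
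The limit is finite by the first estimate, and it vanishes when $f\in c_0(G)$. Replacing $g$ by $sgt$ changes $|g|$ by at most $|s|+|t|$, so the second estimate gives
\begin{equation}\label{eq:m}
m\big(\psi(\pi(s)\cdot\pi(t)),\,f(s\cdot t)\big)=m(\psi,f)\qquad(s,t\in G).
\end{equation}

Let $f\in\bS(G)$ be nonnegative. Since $f(\cdot\,t)-f\in c_0(G)$, equation~\eqref{eq:m} shows that the measure $m(\cdot,f)$ on $H$ is invariant under right translation by $\pi(G)$, and hence by $H$. The measure $\lambda=m(\cdot,1)$ is nonzero, as $\lambda(W)\ge1$. By uniqueness of Haar measure, $m(\cdot,f)=\phi(f)\lambda$ for some $\phi(f)\ge0$. This defines a state $\phi$ on $\bS(G)$.

Finally, \eqref{eq:m} with $f=1$ shows that $\lambda$ is also invariant under left translation by $\pi(G)$. Applying \eqref{eq:m} with $t=1$ then gives $\phi(f(s\,\cdot))\lambda(\psi)=\phi(f)\lambda(\psi)$ for all $\psi$. So $\phi$ is left invariant.
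\end{proof}

Suppose now that $G$ commensurates a subgroup $A\cong\ZZ^k$, and let $V=A\otimes\RR$. Conjugation by $s\in G$ maps $A\cap s^{-1}As$ into $A$, and extends to a linear automorphism $\alpha(s)$ of $V$.

\begin{lemma}\label{lemma:abelian}
If $k\ge1$ and all $\alpha(s)$ preserve a common norm on $V$, then $G$ is not properly proximal.
\end{lemma}

\begin{proof}
For $v\in V$, choose measurably a nearest point $[v]\in A$. Fix $s\in G$, and write $[v]=bt$, with $b\in A\cap s^{-1}As$ and $t$ in a finite set of coset representatives. Then $s[v]=(sbs^{-1})st$, and $sbs^{-1}=\alpha(s)b$ is at bounded distance from $[\alpha(s)v]$ in $V$. Hence $(s[v])^{-1}[\alpha(s)v]$ takes finitely many values. For $f\in\bS(G)$, it follows that $f(s[v])-f([\alpha(s)v])\to0$ as $v\to\infty$.

The ball $B_j\subseteq V$ of radius $j$ and the Lebesgue measure are preserved by $\alpha(s)$. So $\phi(f)=\lim_{j\to\calu}|B_j|^{-1}\int_{B_j}f([v])\,dv$ is an invariant state on $\bS(G)$.
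\end{proof}

\section{Proper proximality among groups acting on $\cat$ spaces}\label{sec:cat}

\subsection{Actions with no fixed point at infinity}

Let $G$ act on a proper $\cat$ space $X$. We recall why minimal subspaces exist. Suppose that a chain of nonempty closed convex invariant subsets has empty intersection. Then the projections of a point $x$ to these subsets go to infinity. Each $g\in G$ moves these projections by at most $d(x,gx)$, so they accumulate at a fixed point in $\partial_\infty X$. Also, no such chain exists if the action is cocompact, because all its members meet a fixed compact set. Zorn's lemma thus applies if the action is cocompact or has no fixed point at infinity.

By \cite[Theorem~II.6.15]{BH}, a proper $\cat$ space splits as $\RR^n\times Y$, where $Y$ has no Euclidean factor, and every isometry preserves the splitting. We will use the following theorem, for which a proof in this exact form is given in \cite[Section~2.3.3]{HHL}.

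\begin{theo}[Adams--Ballmann \cite{AB}]\label{theo:AB}
Let $G$ act minimally on a proper $\cat$ space $Y$. If $Y$ has no Euclidean factor and $G$ fixes no point of $\partial_\infty Y$, then $\partial_\infty Y$ carries no invariant probability measure.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
The action on $Y$ is minimal, and it fixes no point of $\partial_\infty Y$, which embeds equivariantly in $\partial_\infty X$. So $\partial_\infty Y$ carries no invariant probability measure. If the action on $Y$ is proper, Proposition~\ref{prop:locate} shows that $G$ is properly proximal. Otherwise, Proposition~\ref{prop:obstruction} shows that it is not.
\end{proof}

\subsection{Actions on spaces of bounded geometry}

The goal of this subsection is the following statement. It implies Theorem~\ref{intro:bounded}, since $\nu A$ is a closed invariant subset of $\nu G$.

\begin{theo}\label{theo:bounded}
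Let $G$ act properly on a proper $\cat$ space $X$ of bounded geometry. Then $G$ has a commensurated amenable subgroup $A$ such that every invariant probability measure on $\nu G$ is supported on $\nu A$.
\end{theo}

We first replace $X$ by a space to which Theorem~\ref{theo:AB} applies. Say that a complete $\cat$ $G$-space $Z$ is \emph{approximable by $X$} if for all finite sets $P\subseteq Z$ and $F\subseteq G$, and all $\eta>0$, there is a map $\iota:P\to X$ such that
\[|d(\iota(p),g\iota(q))-d(p,gq)|<\eta\qquad(p,q\in P,\ g\in F).\]
This relation is transitive. It is preserved when $Z$ is replaced by a closed convex invariant subset, and when both spaces are multiplied by the same $G$-space. A space approximable by $X$ has bounded geometry with the same function $N(r,R)$, so it is proper.

\begin{lemma}\label{lemma:limit}
Let $G$ act on a proper $\cat$ space $X$ of bounded geometry. Then there is a product action of $G$ on a space $\RR^k\times Y$ approximable by $X$, such that $\partial_\infty Y$ carries no invariant probability measure.
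\end{lemma}

\begin{proof}
Consider all product actions on spaces $\RR^k\times Y$ approximable by $X$; the space $X$ itself is one, with $k=0$. As $\RR^k$ contains $k$ points at mutual distance $\sqrt2$, we have $k\le N(1,2)$. Choose such an action with $k$ maximal.

Suppose that $G$ fixes the endpoint of a geodesic ray $\rho$ in $Y$. Then for every $g\in G$ and $t\geq0$ we have $d(\rho(t),g\rho(t))\le d(\rho(0),g\rho(0))$. So $G$ acts on the ultralimit $\widehat Y$ of the pointed spaces $(Y,\rho(j))$, which is a complete $\cat$ space approximable by $Y$. The rays $t\mapsto\rho(j+t)$ converge to a geodesic line $c$ in $\widehat Y$, and every translate $gc$ is parallel to $c$. The union of all lines parallel to $c$ is thus a closed convex invariant subset. It splits as $\RR\times Y_1$ by \cite[Theorem~II.2.14]{BH}, and $G$ preserves this splitting because it permutes these lines. Then $\RR^{k+1}\times Y_1$ is approximable by $X$, contradicting the choice of $k$.

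So $G$ fixes no point of $\partial_\infty Y$, and we may replace $Y$ by a minimal subspace. This subspace has no Euclidean factor, again by maximality of $k$. Theorem~\ref{theo:AB} concludes.
\end{proof}

The action on $\RR^k\times Y$ need not be proper. The next lemma uses a weaker property instead.

\begin{lemma}\label{lemma:commutators}
Let $G$ act on $\RR^k$ and on a proper metric space $Y$, and let $z=(0,y)\in\RR^k\times Y$. Assume that for some $\eps>0$, the subgroup $\Delta$ generated by $\{g\mid d(z,gz)<\eps\}$ is amenable.

Then there are a commensurated amenable subgroup $A$ and a finite subset $F$ of $G$ such that $\{g\mid d(y,gy)\le1\}\subseteq AF$.
\end{lemma}

\begin{proof}
Let $\tau:G\to\mathrm O(k)\times\Isom(Y)$ record the linear part of the action on $\RR^k$ and the action on $Y$. Let $L$ be the closure of its image, and let $\mathcal N=\{l\in L\mid d(y,ly)<\eps/2\}$. By the Gleason--Yamabe theorem \cite[Theorem~1.1.13]{Tao}, there are an open subgroup $L_1\subseteq L$ and a compact normal subgroup $K$ of $L_1$, with $K\subseteq\mathcal N$, such that $L_1/K$ is a Lie group.

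In a Lie group, commutators of length $m$ in elements of a small enough identity neighborhood tend to the identity, uniformly as $m\to\infty$. Choose an open symmetric identity neighborhood $\Omega\subseteq L_1$ which projects into such a neighborhood of $L_1/K$, and whose elements have linear part within $1/10$ of the identity in operator norm.

Let $S$ be a finite symmetric subset of $\tau^{-1}(\Omega)$. Consider commutators $c_1=s_1$ and $c_m=[c_{m-1},s_m]$ with $s_i\in S$, where $[c,s]=c^{-1}s^{-1}cs$. Since $\mathcal N$ is a neighborhood of the compact group $K$, we have $\tau(c_m)\in\mathcal N$ for all large $m$, uniformly in the $s_i$. Next, if $c$ and $s$ act on $\RR^k$ by $x\mapsto Px+p$ and $x\mapsto Qx+q$, then
\[\|[P,Q]-1\|\le2\|P-1\|\,\|Q-1\|,\qquad\|[c,s]\cdot0\|=\|(P-1)q-(Q-1)p\|.\]
The linear part of $c_m$ is therefore within $5^{-m}$ of the identity. With $b=\max_{s\in S}\|s\cdot0\|$, we get
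\[\|c_m\cdot0\|\le5^{1-m}b+\tfrac1{10}\|c_{m-1}\cdot0\|,\]
so $\|c_m\cdot0\|\to0$ uniformly. Hence there is $m_0$ such that all $c_m$ with $m\ge m_0$ belong to $\Delta$. These elements generate the $m_0$-th term of the lower central series of $\langle S\rangle$. Thus $\langle S\rangle$ is amenable, and therefore so is $\langle\tau^{-1}(\Omega)\rangle$.

As $\Omega$ is open and $\tau(G)$ is dense, this last group equals $\tau^{-1}(\langle\Omega\rangle)$. The open subgroup $\langle\Omega\rangle$ contains the identity component $L^\circ$. By van Dantzig's theorem, it contains an open subgroup $U$ with $U/L^\circ$ compact. Such a subgroup is commensurated in $L$, so $A=\tau^{-1}(U)$ is commensurated in $G$, and it is amenable. Finally, the compact set $\{l\in L\mid d(y,ly)\le1\}$ is covered by finitely many cosets $U\tau(t)$ with $t\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bounded}]
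Balls of radius $4$ in $X$ are covered by a bounded number of balls of radius $1$. By the generalized Margulis lemma \cite[Corollary~11.17]{BGT}, there is then $\eps>0$ such that for every $x\in X$, the group generated by $\{g\mid d(x,gx)<\eps\}$ has virtually nilpotent image in $\Isom(X)$. This group is amenable, as the action has finite kernel.

Let $\RR^k\times Y$ be given by Lemma~\ref{lemma:limit}, and let $z=(0,y)$ be a point in it. By approximability, any finitely many elements that move $z$ by less than $\eps$ also move some point of $X$ by less than $\eps$. So they generate an amenable group, and Lemma~\ref{lemma:commutators} applies. Let $A$ and $F$ be as in its conclusion. By Proposition~\ref{prop:locate}, every invariant probability measure on $\nu G$ is supported on $\partial(AF)=\nu A$.
\end{proof}

\subsection{Subgroups of $\cat$ groups}

We will use that in a $\cat$ group, abelian subgroups are finitely generated \cite[Corollary~II.7.6]{BH} and amenable subgroups are virtually abelian \cite[Corollary~B]{AB}.

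\begin{proof}[Proof of Theorem~\ref{intro:subgroups}]
Let $G$ be an infinite subgroup of a group acting properly and cocompactly on $X$. Then $X$ has bounded geometry. If $G$ is not properly proximal, the subgroup given by Theorem~\ref{theo:bounded} is infinite. It has an abelian subgroup of finite index, which is again commensurated.

Conversely, if $G$ commensurates an infinite abelian subgroup, then it commensurates some $A\cong\ZZ^k$ with $k\ge1$. By the Flat Torus Theorem \cite[Theorem~II.7.1]{BH}, translation length in $X$ is the restriction to $A$ of a Euclidean norm on $A\otimes\RR$. Translation length is invariant under conjugation, so Lemma~\ref{lemma:abelian} shows that $G$ is not properly proximal.

Assume now that $G$ acts cocompactly, and let $\RR^n\times Y$ be a minimal subspace. If $n\ge1$, infinitely many orbit points lie in a bounded neighborhood of a fiber $\RR^n\times\{y\}$. The action on $Y$ is then not proper, and $G$ is not properly proximal by Proposition~\ref{prop:obstruction}.

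If $n=0$, it suffices by Theorem~\ref{intro:main} to check the standard fact that $G$ fixes no point of $\partial_\infty Y$. Suppose that it fixes the endpoint of a ray $\rho$. Choose $g_j\in G$ with $g_jy$ at bounded distance from $\rho(j)$. For $s$ in a finite generating set, the elements $g_j^{-1}sg_j$ move $y$ by a bounded amount, so they take finitely many values. Hence infinitely many distinct $g_j$ induce the same inner automorphism, and the center of $G$ is infinite. It therefore contains a hyperbolic isometry. The union of its axes in $Y$ is closed, convex and invariant, so it equals $Y$. It has a factor $\RR$ by \cite[Theorem~II.6.8]{BH}, a contradiction.
\end{proof}

\subsection{Two examples}

The first example is a variant of a construction of Leary and Minasyan \cite{LM}.

\begin{ex}\label{ex:lm}
Let $R_1,R_2\in\mathrm{SO}_3(\QQ)$ generate a free group of rank two, and let
\[G=\langle\ZZ^3,t_1,t_2\mid t_ivt_i^{-1}=R_iv\ \text{ for }v\in\ZZ^3\cap R_i^{-1}\ZZ^3,\ i=1,2\rangle.\]
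Its Bass--Serre tree $T$ is locally finite. Letting $\ZZ^3$ act on $\RR^3$ by translations and $t_i$ by $R_i$, we get a proper cocompact action on $\RR^3\times T$. There is no finite orbit in $\partial_\infty\RR^3$ or in $\partial_\infty T$, so this action is nonelementary. But $\ZZ^3$ is commensurated, so $G$ is not properly proximal.

Nor is $G$ inner amenable. By \cite[Theorem~1.3]{DTW}, a conjugation-invariant mean on $G$ gives full mass to every vertex stabilizer of $T$. If it had no atom, it would define an $\langle R_1,R_2\rangle$-invariant mean on $\QQ^3\setminus\{0\}$. This is impossible, because a nonamenable group acts on that set with abelian stabilizers.
\end{ex}

\begin{ex}\label{ex:sum}
Let $G$ be the direct sum of countably many copies of the free group $F_2$. It embeds in Thompson's group $V$, so it acts properly on a locally finite $\cat$ cube complex \cite{Far}, which is a proper space. A commensurated amenable subgroup of $G$ projects trivially to every factor, so it is trivial. However, $G$ is inner amenable, hence not properly proximal \cite[Proposition~1.6]{BIP}. Theorem~\ref{intro:bounded} thus fails without bounded geometry.
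\end{ex}

\section{Proper proximality among linear groups}\label{sec:linear}

In this section we prove Theorem~\ref{intro:linear}, and we keep the notation introduced for its statement. We write $G_v$ and $A_v$ for the projections of $G$ and $A$, and $\mathbf U_v$ for the unipotent radical of $\bL_v$. Recall that $[\bL_v,\bR_v]\subseteq\mathbf U_v$. The ideal $\fm_v$ is perfect, since $[\fm_v,\fm_v]$ is an ideal containing its generators. It is therefore the Lie algebra of a connected normal algebraic subgroup $\mathbf M_v$.

\subsection{Invariant measures on projective spaces}

The following lemma is a form of a classical argument of Furstenberg.

\begin{lemma}\label{lemma:furstenberg}
Let $E$ be a finite-dimensional algebraic representation of $\bL_v$ over $\QQ_v$.
\begin{enumerate}
\item If $G$ has relatively compact image in $\PGL(E)$, then $\fm_v$ acts trivially on $E$.
\item If $G$ preserves a probability measure on $\PP(E)$, then $\fm_v$ annihilates a nonzero vector of $E$.
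\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a simple factor of a Levi subalgebra acts nontrivially on $E$. Then the corresponding adjoint quotient of $\bL_v$ is a quotient of the image of $\bL_v$ in $\PGL(E)$. Under the first assumption, $G$ is bounded in it. So the factors generating $\fm_v$ act trivially.

For the second assertion, let $W$ be a subspace of minimal dimension such that $\PP(W)$ has positive measure. Distinct translates of $\PP(W)$ meet in null sets, so the $G$-orbit of $W$ is finite. As $\bL_v$ is connected, it preserves $W$. The restriction of the measure to $\PP(W)$ is invariant and charges no proper subspace. By \cite[Lemma~3.2.1]{Zim}, every limit of translates of a measure by a sequence going to infinity in $\PGL(W)$ is carried by two proper subspaces. So $G$ is relatively compact in $\PGL(W)$, and the first assertion applies to $W$.
\end{proof}

\subsection{The criterion is sufficient}

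\begin{prop}\label{prop:sufficient}
If $\{a\in A\mid\ell(a)\le C\}$ is finite for every $C$, then $G$ is properly proximal.
\end{prop}

\begin{proof}
Suppose that $\phi$ is an invariant probability measure on $\nu G$.

\medskip\noindent\textbf{Step 1:} The measure $\phi$ is supported on $\nu A$.

The group $G$ acts properly on the product of the symmetric space and the extended Bruhat--Tits buildings of the groups $\GL_d(\QQ_v)$. This space has bounded geometry. By Theorem~\ref{theo:bounded}, $\phi$ is supported on $\nu B$ for some commensurated amenable subgroup $B$. By the Tits alternative \cite{Tits}, each projection of $B$ is virtually solvable. The identity component of its Zariski closure is thus solvable. It is normalized by $G_v$, because $B$ is commensurated, so it lies in $\bR_v$. Hence $B\cap A$ has finite index in $B$, and $\nu B\subseteq\nu A$.

From now on we work in $\overline A$, on which $G$ acts by conjugation.

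\medskip\noindent\textbf{Step 2:} A filtration of $\nu A$.

Let $\fm=\bigoplus_v\fm_v$. Choose a chain $\fm=\fm^0\supset\dots\supset\fm^r=0$, in which each term is a direct sum of ideals of the algebras $\mathrm{Lie}(\bL_v)$, and each successive quotient is an irreducible $\bL_v$-module for some $v$. Give $\fm$ the maximum norm and $\fm/\fm^i$ the quotient norm. Let $\ell_i(g)$ be the maximum of $1$ and the norm of $\Ad(g^{-1})$ on $\fm/\fm^i$. Then $\ell_i\le\ell_{i+1}$ and $\ell_i(gh)\le\ell_i(g)\ell_i(h)$. Let $Z_i$ be the closure of
\[\bigcup_{C>0}\partial\{a\in A\mid\ell_i(a)\le C\}.\]
These are closed $G$-invariant sets, with $\nu A=Z_0\supseteq\dots\supseteq Z_r$, and $Z_r$ is empty by assumption. To reach a contradiction, we fix $i$ and show that $\phi(Z_i\setminus Z_{i+1})=0$.

If $P\subseteq A$ and $\partial P\cap Z_{i+1}=\emptyset$, then $\ell_{i+1}\to\infty$ along $P$. So the function
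\[\theta=\frac{1+\log\ell_i}{1+\log\ell_{i+1}}:A\to[0,1]\]
changes by $o(1)$ along $P$ under right multiplication by a fixed element of $A$, and under conjugation by a fixed element of $G$. By Lemma~\ref{lemma:extension}, it extends to a continuous $G$-invariant function on $\nu A\setminus Z_{i+1}$. The extension vanishes on each set $\partial\{\ell_i\le C\}\setminus Z_{i+1}$, hence on $Z_i\setminus Z_{i+1}$ by continuity. Let $\calo\subseteq\nu A\setminus Z_{i+1}$ be the invariant open set where $\theta<1/3$. It suffices to prove that $\phi(\calo)=0$. Note that
\begin{equation}\label{eq:gap}
\ell_i(a)^2/\ell_{i+1}(a)\to0\quad\text{along every }P\subseteq A\text{ with }\partial P\subseteq\calo.
\end{equation}

\medskip\noindent\textbf{Step 3:} We have $\phi(\calo)=0$.

Let $\fz=\fm^i/\fm^{i+1}$, let $v$ be the corresponding place, and let $\fq$ be the $v$-component of $\fm/\fm^{i+1}$. Then $\fq$ is a perfect Lie algebra, and its ideal $\fz$ is semisimple or abelian. If $\fz$ is semisimple, then $\bR_v$ acts trivially on $\fz$, and $\fq$ is the direct sum of $\fz$ and its centralizer. In this case $\ell_{i+1}/\ell_i$ is bounded on $A$, so $\calo$ is empty by \eqref{eq:gap}.

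Assume that $\fz$ is abelian. Since $\fz$ is irreducible, $\mathbf U_v$ acts trivially on it, and $A_v$ acts by operators that commute with $\bL_v$ and with each other. By Schur's lemma, these operators generate a finite field extension of $\QQ_v$. So for a suitable norm on $\fz$, each $a\in A$ acts by a similarity, of ratio $\lambda(a)$ say.

Let $E=\mathrm{Hom}(\fq,\fz)$, with the action $g\cdot\beta=\Ad(g)\circ\beta\circ\Ad(g^{-1})$. Let $\pi\in E$ be a linear projection onto $\fz$. The norm of $\Ad(a^{-1})$ on $\fq$ is controlled by that of $\pi\circ\Ad(a^{-1})$ together with its norm on $\fq/\fz$. Thus, with constants independent of $a\in A$,
\begin{equation}\label{eq:lower}
\ell_{i+1}(a)=O\big(\lambda(a)^{-1}\|a\cdot\pi\|+\ell_i(a)\big).
\end{equation}
For fixed $t\in G$, the map $t\cdot\pi-\pi$ vanishes on $\fz$, so it factors through $\fq/\fz$. This gives
\begin{equation}\label{eq:right}
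\|at\cdot\pi-a\cdot\pi\|=O\big(\lambda(a)\ell_i(a)\big).
\end{equation}
Consider also the equivariant linear map $\delta:E\to\mathrm{Hom}(\wedge^2\fq,\fz)$ given by
\[\delta\beta(x,y)=\beta[x,y]-[x,\beta y]-[\beta x,y].\]
As $\fz$ is abelian, $\delta\pi(x,y)=0$ whenever $x\in\fz$. So $\delta\pi$ factors through $\wedge^2(\fq/\fz)$, and
\begin{equation}\label{eq:delta}
\|\delta(a\cdot\pi)\|=\|a\cdot\delta\pi\|=O\big(\lambda(a)\ell_i(a)^2\big).
\end{equation}

By \eqref{eq:gap} and \eqref{eq:lower}, the left-hand sides of \eqref{eq:right} and \eqref{eq:delta} are $o(\|a\cdot\pi\|)$ along every $P$ with $\partial P\subseteq\calo$. By Lemma~\ref{lemma:extension}, the map $a\mapsto[a\cdot\pi]\in\PP(E)$ therefore extends continuously to $\calo$, and it sends $\calo$ into $\PP(\ker\delta)$. The extension is $G$-equivariant, by \eqref{eq:right} with $t=s^{-1}$ and the identity $sas^{-1}\cdot\pi=s\cdot(as^{-1}\cdot\pi)$.

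If $\phi(\calo)>0$, then $G$ preserves a probability measure on $\PP(\ker\delta)$. Lemma~\ref{lemma:furstenberg} provides a nonzero $\beta\in\ker\delta$ annihilated by $\fm_v$, which means that $\beta[x,y]=[x,\beta y]$ for all $x,y\in\fq$. Comparing with $\delta\beta=0$, we get $[\beta x,y]=0$ for all $x,y$. Hence $\beta[x,y]=-[\beta y,x]=0$. As $\fq$ is perfect, $\beta=0$, a contradiction.
\end{proof}

\subsection{The criterion is necessary}

Let $M_v=\mathbf M_v(\QQ_v)$, and let $L_v$ be the closure of $G_vM_v$ in $\bL_v(\QQ_v)$. Put $M=\prod_vM_v$ and $L=\prod_vL_v$, so that $G$ is a discrete subgroup of $L$. By the definition of $\fm_v$, the group $G$ is bounded in the semisimple quotient of $\bL_v/\mathbf M_v$. So $L/M$ is an amenable locally compact group. We will average over it, and the next lemma ensures that doing so keeps us close to $G$.

\begin{lemma}\label{lemma:hull}
There is a compact set $K\subseteq\prod_v\GL_d(\QQ_v)$ such that $xA\subseteq AKx$ for every $x\in L$.
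\end{lemma}

\begin{proof}
After adding a trivial factor, we may assume that $\infty\in\calv$. Let $N=G\cap\prod_v\mathbf U_v(\QQ_v)$, so that $[G,A]\subseteq N\subseteq A$. Let $N_\infty$ be the group of real points of the Zariski closure of the real projection of $N$. For a prime $p\in\calv$, let $N_p$ be the topological closure of the $p$-adic projection of $N$. The group $\widehat N=\prod_vN_v$ is normalized by $G$.

We first show that $N$ is cocompact in $\widehat N$. Let $K_f$ be a compact open subgroup of $\prod_pN_p$, and let $N_0=N\cap(N_\infty\times K_f)$. Its projection to $N_\infty$ is discrete. For $u\in N$ we have $u_p^{n!}\to1$, so a positive power of $u$ lies in $N_0$. The projection of $N_0$ is thus Zariski dense in the unipotent group $N_\infty$, hence cocompact \cite[Theorem~2.1]{Rag}. Moreover, $\ZZ$ is dense in $\prod_p\ZZ_p$, so the closure of $\langle u\rangle$ in $\prod_pN_p$ contains each coordinate $u_p$ separately. Hence $N$ projects densely to $\prod_pN_p$, and $\widehat N=N(N_\infty\times K_f)$. It follows that $\widehat N=NK$ for some compact set $K$.

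We next show that conjugation by $L_v$ preserves each coset $N_va$ with $a\in A_v$. The elements of $\bL_v(\QQ_v)$ with this property form a closed subgroup containing $G_v$. For $v=\infty$ this subgroup is Zariski closed, and we are done. For a prime $p$, we must check that it contains $M_p$.

Let $\mathfrak d$ be the set of all $\xi\in\mathrm{Lie}(\mathbf U_p)$ with $\exp(\QQ_p\xi)\subseteq N_p$. By the Campbell--Hausdorff formula, it is a subalgebra. It is normalized by $G_p$, so it is the Lie algebra of a normal subgroup $\mathbf D$ of $\bL_p$. Write $D=\mathbf D(\QQ_p)\subseteq N_p$. We claim that $N_p/D$ is compact. Otherwise it contains elements $\exp\xi_n$ with $\|\xi_n\|\to\infty$, together with the groups $\exp(\ZZ_p\xi_n)$. Rescaling $\xi_n$ and passing to a limit gives a nontrivial subgroup $\exp(\QQ_p\xi)$ of $N_p/D$, contrary to the definition of $\mathfrak d$.

Now embed $\bL_p/\mathbf D$ in a matrix algebra. For $a\in A_p$, the $G_p$-conjugacy class of $a$ has its image in the compact set $N_pa/D$. So $G$ acts on the linear span of this image with relatively compact image. By Lemma~\ref{lemma:furstenberg}, $M_p$ acts trivially on that span. Thus $M_p$ centralizes $A_p$ modulo $D$. It then also centralizes $N_p$ modulo $D$, so it preserves each coset $N_pa$.

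Finally, for $x\in L$ and $a\in A$, we obtain $xa=(xax^{-1})x\in\widehat Nax=a\widehat Nx\subseteq AKx$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\ell$ is bounded on a sequence $(a_n)$ of distinct elements of $A$, then $G$ is not properly proximal.
\end{prop}

\begin{proof}
Since $\mathbf M_v$ is connected, $M_v$ lies in the unital matrix algebra generated by $\fm_v$. Conjugation by $a_n^{-1}$ is uniformly bounded on this algebra. So for every compact set $C\subseteq M$, the set $\bigcup_na_n^{-1}Ca_n$ is relatively compact in $M$.

Fix a proper left-invariant metric on $L$ and a Borel map $\kappa:L\to G$ which assigns to each point a nearest point of $G$. Let $\sigma:L/M\to L$ be a Borel section that is bounded on compact sets. Let $(F_j)$ be a left Følner sequence of compact subsets of $L/M$, for a left Haar measure $dq$. For $f\in\bS(G)$, set
\[\phi(f)=\lim_{j\to\calu}\ \lim_{n\to\calu}\ \frac1{|F_j|}\int_{F_j}f\big(\kappa(\sigma(q)a_n)\big)\,dq.\]
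This is a state, and we show that it is invariant.

Fix $s\in G$ and $j$. For $q\in F_j$, write $s\sigma(q)=\sigma(sq)m_q$, where $m_q$ stays in a compact subset of $M$. Then
\[s\sigma(q)a_n=\sigma(sq)a_n\cdot(a_n^{-1}m_qa_n),\]
and the last factor is bounded. By Lemma~\ref{lemma:hull}, the points $\sigma(q)a_n$ and $\sigma(sq)a_n$ stay at bounded distance from $G$. So $s\kappa(\sigma(q)a_n)$ and $\kappa(\sigma(sq)a_n)$ are at bounded distance from each other, uniformly in $n$ and in $q\in F_j$. These two elements of $G$ therefore differ by right multiplication by an element of a fixed finite set. They go to infinity with $n$, uniformly in $q$. It follows that
\[\sup_{q\in F_j}\big|f\big(s\kappa(\sigma(q)a_n)\big)-f\big(\kappa(\sigma(sq)a_n)\big)\big|\longrightarrow0\qquad(n\to\infty).\]
Since $|sF_j\triangle F_j|/|F_j|\to0$, we conclude that $\phi(f(s\,\cdot))=\phi(f)$.
\end{proof}

Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} together prove Theorem~\ref{intro:linear}.

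\begin{ex}
For $G=\ZZ^3\rtimes\SL_3(\ZZ)$, the ideal $\fm_\infty$ is the whole Lie algebra, and $\ell(a)$ grows linearly on $A=\ZZ^3$. So $G$ is properly proximal, although it has an infinite abelian normal subgroup. For $G=\ZZ[1/p]^3\rtimes\SL_3(\ZZ)$ and $\calv=\{\infty,p\}$, we have $\fm_p=0$. Then $\ell$ is bounded on the infinite set $\ZZ[1/p]^3\cap[0,1]^3$, so $G$ is not properly proximal. This last fact is known, and underlies the example in \cite{Wan}.
\end{ex}

\section{Applications to von Neumann algebras}\label{sec:vn}

The first corollary follows from Theorem~\ref{intro:subgroups} and \cite[Theorems~1.4 and~1.5]{BIP}, to which we refer for the definitions. It holds equally for the properly proximal groups given by Theorems~\ref{intro:main}, \ref{intro:bounded} and~\ref{intro:linear}.

\begin{cor}
Let $G$ be an infinite subgroup of a $\cat$ group, with no infinite commensurated abelian subgroup. Then the following hold.
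\begin{enumerate}
\item The von Neumann algebra $LG$ has no weakly compact Cartan subalgebra.
\item For every free ergodic probability measure-preserving action $G\curvearrowright(\Omega,\mu)$, each weakly compact Cartan subalgebra of $L^\infty(\Omega)\rtimes G$ is unitarily conjugate to $L^\infty(\Omega)$.
\end{enumerate}
If $G$ is weakly amenable, the words ``weakly compact'' can be omitted. \qed
\end{cor}

Since Theorem~\ref{intro:subgroups} is an equivalence, the invariance theorems of \cite{IPR} turn it into a rigidity statement.

\begin{cor}
Let $G_1$ and $G_2$ be infinite subgroups of $\cat$ groups. Assume that they are measure equivalent, or that $LG_1\cong LG_2$. Then $G_1$ commensurates an infinite abelian subgroup if and only if $G_2$ does.

If moreover each $G_i$ acts properly, cocompactly and minimally on a proper $\cat$ space $X_i$, then $X_1$ has a Euclidean factor if and only if $X_2$ has one. \qed
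\end{cor}

\end{document}
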